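\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\AC}{\operatorname{AC}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oi}{\mathcal{O}_\infty}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ob}{\mathfrak{o}}

\title{A short proof of the Izumi--Matui theorem\\ on poly-$\Z$ group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

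\begin{document}
\maketitle

\begin{abstract}
Izumi and Matui proved that, for a large class of cocycle actions of
poly-$\Z$ groups on unital separable $C^*$-algebras, an asymptotic cocycle
perturbation gives rise to a cocycle conjugacy.
We give a short proof of this theorem, with a slightly stronger conclusion.
It uses no Rohlin towers, no $KK$-theory and no absorption theorem, and it
needs cohomology vanishing only for a single automorphism.
We also recover their classification of outer actions on Kirchberg algebras
in Hirsch lengths two and three.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about deciding when two actions of a discrete group on a
$C^*$-algebra are cocycle conjugate.
For amenable groups acting on injective factors the answer has long been known,
by methods that go back to Connes \cite{Co75}.
For $C^*$-algebras $K$-theory intervenes, and progress began with the group $\Z$.
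Using the intertwining argument of Evans and Kishimoto \cite{EK},
Nakamura \cite{Na} classified aperiodic automorphisms of Kirchberg algebras
by their $KK$-classes.
Izumi and Matui went on to $\Z^2$ in \cite{IM10} and to all poly-$\Z$ groups
in \cite{IM1,IM2}.
The main theorem of \cite{IM1} turns an asymptotic cocycle perturbation into
a true cocycle conjugacy, and it assumes neither simplicity nor nuclearity.
Our purpose is to give a short proof of it, in the following sharper form.
The class $\AC(\Oi,\mu^G)$ is recalled in Section 2.2.

\begin{thmA}[Theorem \ref{main} and Lemma \ref{exist}]
Let $G$ be a poly-$\Z$ group, $\mu^G$ an outer action of $G$ on $\Oi$,
and $A$ a unital separable $C^*$-algebra.
Let $(\alpha,u)$ and $(\beta,v)$ be cocycle actions of $G$ on $A$
in the class $\AC(\Oi,\mu^G)$.
Assume that continuous maps $x_g:[0,\infty)\to U(A)$ satisfy
\begin{equation}\label{hyp}
\lim_{t\to\infty}\Ad x_g(t)\circ\alpha_g=\beta_g,\qquad
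\lim_{t\to\infty}x_g(t)\alpha_g(x_h(t))u(g,h)x_{gh}(t)^*=v(g,h)
\end{equation}
for all $g,h\in G$.
Then there are a continuous map $w:[0,\infty)\to U(A)$, an automorphism
$\gamma$ of $A$ and unitaries $c_g\in A$ such that, for all $g,h\in G$,
\begin{gather}
\lim_{t\to\infty}\Ad w(t)=\gamma,\qquad
\lim_{t\to\infty}w(t)x_g(t)\alpha_g(w(t))^*=c_g,\label{conv}\\
\gamma\circ\beta_g\circ\gamma^{-1}=\Ad c_g\circ\alpha_g,\qquad
\gamma(v(g,h))=c_g\alpha_g(c_h)u(g,h)c_{gh}^*.\label{cc}
\end{gather}
In particular, the two cocycle actions are cocycle conjugate via an
asymptotically inner automorphism.
\end{thmA}

The last sentence is \cite[Theorem A]{IM1}.
The proof given there, the only one we know in this generality, has several stages.
Outer actions on $\Oi$ are shown to be unique, by Kirchberg--Phillips theory,
and to be absorbed tensorially.
An equivariant Rohlin theorem and a refinement of Nakamura's homotopy theorem
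then feed an induction proving $H^1$- and $H^2$-stability of every poly-$\Z$ group.
Further inductions complete the argument.
For Kirchberg algebras, the classification has since been recovered and greatly
extended by Gabe and Szab\'o \cite{GS}, together with Meyer's work \cite{Me}.
That route uses equivariant $KK$-theory, an equivariant stable uniqueness theorem
and the Baum--Connes conjecture for amenable groups.
It depends on nuclearity, as does the recent stably finite classification
of Gardella \cite{Gar}.

Our proof uses only one consequence of the condition $\AC(\Oi,\mu^G)$:
there is an approximately central isometry whose translates have orthogonal ranges.
Beyond the existence of this isometry, the only result quoted is Cuntz's theorem
on properly infinite projections.
There are three steps.
First, an Eilenberg swindle shows that, for a single automorphism, a unitary
joined to $1$ by an almost central path is almost a coboundary.
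Second, we run the Evans--Kishimoto argument over $[0,\infty]$ and keep track of
supports, which gives the limits \eqref{conv} for a single automorphism.
Third, a statement containing \eqref{conv} passes directly from a normal subgroup
$N$ with $G/N\cong\Z$ to $G$.

The same tools give the two applications stated in \cite{IM1} as Theorems B and C.
In both, $A$ is a unital Kirchberg algebra, $(\alpha,u)$ is an outer cocycle action
and $\beta$ is an outer action of $G$ on $A$.
The obstruction classes $\ob^2$ and $\ob^3$ are those of Izumi and Matui.

\begin{thmB}[Theorem \ref{two}]
If $G$ is poly-$\Z$ of Hirsch length two, then $(\alpha,u)$ and $\beta$ are
$KK$-trivially cocycle conjugate exactly when $KK(\alpha_g)=KK(\beta_g)$ for all $g$
and $\ob^2((\alpha,u),\beta)$ vanishes.
\end{thmB}

\begin{thmC}[Theorem \ref{three}]
If $G$ is poly-$\Z$ of Hirsch length three, then $(\alpha,u)$ and $\beta$ are
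$KK$-trivially cocycle conjugate exactly when $KK(\alpha_g)=KK(\beta_g)$ for all $g$
and both $\ob^2((\alpha,u),\beta)$ and $\ob^3((\alpha,u),\beta)$ vanish.
\end{thmC}

We do not treat the existence theorems of \cite{IM1}.

Several of the ideas below are borrowed.
Induction through the crossed product by $N$, and the use of the parameter space
$[0,\infty]$, come from \cite{IM10,IM1}.
Isometries with orthogonal translates appear in \cite{IM10,GI}.
Their existence is the isometric shift-absorption of \cite{GS}, where they are
averaged to produce intertwiners, as in our Lemma \ref{average}.
The matrix trick in Lemma \ref{algebra} is due to Connes \cite{Co73}.
Trading a long homotopy for a direct sum of its sample points is a familiar device;
compare \cite{HR,Na,Ph} and the swindles in \cite{Yu}.
Continuous versions of Elliott's intertwining, which we do not use, are in \cite{Ga,Sz}.
Our contribution is the combination of these devices in Theorem \ref{stable},
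the control of supports in Theorem \ref{EK} that makes the induction close,
and the splitting argument of Section 6.

The plan is as follows.
Section 2 fixes notation and introduces wandering isometries.
Section 3 proves stability of a single automorphism.
Section 4 contains the intertwining argument and completes the proof of Theorem A.
Sections 5 and 6 prove Theorems B and C.

\section{Preliminaries}

\subsection{Notation and terminology}

For a unital $C^*$-algebra $A$, we write $U(A)$ for the unitary group and $U(A)_0$
for its identity component.
We fix a free ultrafilter $\omega$ on $\N$, write $A^\omega$ for the ultrapower,
and put
\[
A_\omega=A^\omega\cap A',\qquad
A^\flat=C^b([0,\infty),A)/C_0([0,\infty),A),\qquad A_\flat=A^\flat\cap A'.
\]
Automorphisms induced on these algebras keep their names.
Unitaries in $A^\omega$ and $A^\flat$ have unitary representatives, by polar decomposition.
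A subalgebra $S$ is called $\theta$-invariant if $\theta(S)=S$.

Limits of automorphisms are taken pointwise in norm.
With this topology $\Aut(A)$ is a topological group.
If a net of automorphisms and the net of their inverses both converge pointwise,
the limit is an automorphism.
An automorphism is asymptotically inner if it is $\lim_{t\to\infty}\Ad w(t)$
for a continuous path of unitaries $w$.

\begin{theorem}[{Cuntz \cite{Cu}; see \cite[Proposition 2.3]{BRR}}]\label{Cuntz}
Two full, properly infinite projections in a $C^*$-algebra with the same
$K_0$-class are Murray--von Neumann equivalent.
\end{theorem}

\subsection{Group actions and cocycle conjugacy}

A cocycle action $(\alpha,u)$ of a countable group $G$ on $A$ consists of
$\alpha_g\in\Aut(A)$ and $u(g,h)\in U(A)$ with $\alpha_1=\id$, $u(g,1)=u(1,g)=1$ and
\[
\alpha_g\circ\alpha_h=\Ad u(g,h)\circ\alpha_{gh},\qquad
u(g,h)u(gh,k)=\alpha_g(u(h,k))u(g,hk).
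\]
It induces a genuine action on $A_\omega$.
It is outer if no $\alpha_g$ with $g\neq1$ is inner.
The reduced twisted crossed product $A\rtimes G$ contains unitaries $\lambda_g$ with
\[
\lambda_ga\lambda_g^*=\alpha_g(a)\quad(a\in A),\qquad
\lambda_g\lambda_h=u(g,h)\lambda_{gh}.
\]
Two cocycle actions on $A$ are cocycle conjugate via $\gamma$ if \eqref{cc} holds for
some unitaries $c_g$, and $KK$-trivially cocycle conjugate if $\gamma$ can be taken
with $KK(\gamma)=KK(\id)$.

Let $\mu$ be an action of $G$ on $\Oi$.
For separable $A$, a cocycle action $(\alpha,u)$ belongs to $\AC(\Oi,\mu)$ if there is
a unital homomorphism $\phi:\Oi\to A_\omega$ with
$\phi\circ\mu_g=\alpha_g\circ\phi$ for all $g$.

A group is poly-$\Z$ of Hirsch length $l\geq1$ if it has a normal poly-$\Z$ subgroup
of Hirsch length $l-1$ with quotient $\Z$; length zero means the trivial group.
Such groups are countable, amenable and torsion-free.

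\subsection{Wandering isometries}

\begin{definition}
A \emph{wandering isometry} for a cocycle action $(\alpha,u)$ on a unital separable
$C^*$-algebra $A$ is an isometry $s\in A_\omega$ with $s^*\alpha_g(s)=0$ for all $g\neq1$.
\end{definition}

\begin{lemma}\label{exist}
A wandering isometry exists in each of the following cases.
\begin{enumerate}
\item $A$ is a unital Kirchberg algebra and $(\alpha,u)$ is outer.
\item $A$ is unital and separable, and $(\alpha,u)$ is in $\AC(\Oi,\mu)$ with $\mu$ outer.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given countably many outer automorphisms of a unital Kirchberg algebra $A$,
there is a non-zero projection $p\in A_\omega$ orthogonal to its image under each of
them \cite[Lemma 3.4]{IM10}.
Apply this to the $\alpha_g$ with $g\neq1$.
Since $A_\omega$ is simple and purely infinite \cite[Proposition 3.4]{KP},
it contains an isometry $s$ with $ss^*\leq p$.

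(2) Let $(s_n)$ represent a wandering isometry for $\mu$, and let
$\phi:\Oi\to A_\omega$ be unital and equivariant.
The elements $\phi(s_n)\in A_\omega$ satisfy the required relations in the limit
$n\to\omega$, and a diagonal sequence satisfies them exactly.
\end{proof}

We need a relative version for a single automorphism.

\begin{definition}
A \emph{triple} $(C,A,\theta)$ consists of a unital separable $C^*$-algebra $C$,
an automorphism $\theta$ of $C$, and a $\theta$-invariant $C^*$-subalgebra $A$
containing the unit.
A contraction $s\in A$ is \emph{$(F,n,\ep)$-wandering} if
\[
\|s^*s-1\|<\ep,\qquad \|[s,c]\|<\ep\quad(c\in F),\qquad
\|s^*\theta^k(s)\|<\ep\quad(1\leq k\leq n).
\]
The triple is \emph{wandering} if such an $s$ exists for every compact $F\subset C$,
every $n\in\N$ and every $\ep>0$.
\end{definition}

A wandering triple has the following properties.
\begin{itemize}
\item[(W1)] For each separable $C^*$-subalgebra $S\subset C^\omega$ there is an isometry
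$s\in A^\omega\cap S'$ such that the $\theta^k(s)$, $k\in\Z$, have mutually orthogonal ranges.
\item[(W2)] $(C,A,\Ad x\circ\theta)$ is wandering for every $x\in U(A)$.
\item[(W3)] $(C(X,C),C(X,A),\id\otimes\theta)$ is wandering for every compact metric space $X$.
\end{itemize}
For (W1), let $(c^j_i)_i$, $j\in\N$, represent a dense sequence in $S$, and choose $s_i$
to be $(\{c^1_i,\dots,c^i_i\},i,1/i)$-wandering.
For (W2), take $S=C$ and note that $\Ad x$ is trivial on $A^\omega\cap C'$.
For (W3), use constant functions.

\begin{lemma}\label{folner}
Let $(\alpha,u)$ be a cocycle action of $G$ on $A$ with a wandering isometry.
Let $N\subset G$ be an amenable subgroup, and let $\xi\in G$ satisfy $\xi^k\notin N$
for $k\neq0$.
Suppose that $(C,A,\theta)$ is a triple with $\theta|A=\alpha_\xi$, and that $C$ is
generated by $A$ and unitaries $\ell_g$ $(g\in N)$ with $\Ad\ell_g|A=\alpha_g$.
Then $(C,A,\theta)$ is wandering.
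\end{lemma}

\begin{proof}
Let $s$ be a wandering isometry.
For a finite non-empty set $\Phi\subset N$, put
$s_\Phi=|\Phi|^{-1/2}\sum_{h\in\Phi}\alpha_h(s)$.
This is an isometry in $A_\omega$.
For $k\neq0$ the sets $\Phi$ and $\xi^k\Phi$ are disjoint, so $s_\Phi^*\theta^k(s_\Phi)=0$.
For $g\in N$,
\[
\|[\ell_g,s_\Phi]\|^2=\|\alpha_g(s_\Phi)-s_\Phi\|^2=|g\Phi\mathbin{\triangle}\Phi|/|\Phi|.
\]
Along a F{\o}lner sequence, $s_\Phi$ therefore commutes asymptotically with every element
of $C$. Representing sequences supply the required contractions.
\end{proof}

\section{Stability}

In this section we show that, in a wandering triple, the end point of an almost central
path of unitaries starting at $1$ is almost a coboundary (Theorem \ref{stable}).
We begin with an algebraic criterion for being a coboundary.

\begin{lemma}\label{algebra}
Let $\theta$ be an automorphism of a unital $C^*$-algebra $B$, and let $y,Y\in U(B)$.
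Assume the following.
\begin{enumerate}
\item For all $a,b\in\{1,y,Y\}$ there is an isometry $z\in B$ with $a\theta(z)b^*=z$.
\item There are $\theta$-fixed isometries $T_0,T_1\in B$ with $T_0^*T_1=0$ and
\[
Y-1=T_0(y-1)T_0^*+T_1(Y-1)T_1^*.
\]
\end{enumerate}
Then $y=v\theta(v)^*$ for some $v\in U(B)$.
\end{lemma}

\begin{proof}
Put $(y_1,y_2,y_3)=(1,y,Y)$, and let $D\subset B\otimes M_3$ be the fixed point algebra
of $\Ad\diag(y_1,y_2,y_3)\circ(\theta\otimes\id)$.
Thus $b\otimes e_{ij}\in D$ if and only if $y_i\theta(b)y_j^*=b$.
By (1), the projections $p_i=1\otimes e_{ii}$ are subequivalent to one another in $D$.
Since $T_0\otimes e_{11}$ and $T_1\otimes e_{11}$ lie in $D$, the projection $p_1$ is
properly infinite. Hence every $p_i$ is full and properly infinite in $D$.

Let $Q=1-T_0T_0^*-T_1T_1^*$.
By (2) we have $YT_0=T_0y$, $YT_1=T_1Y$ and $YQ=Q$.
So $T_0\otimes e_{32}$, $T_1\otimes e_{33}$ and $Q\otimes e_{31}$ are partial isometries
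in $D$, and their range projections add up to $p_3$.
In $K_0(D)$ we get
\[
[p_3]=[p_2]+[p_3]+[Q\otimes e_{11}],\qquad [p_1]=2[p_1]+[Q\otimes e_{11}],
\]
whence $[p_1]=[p_2]$.
By Theorem \ref{Cuntz}, some partial isometry in $D$ has source $p_1$ and range $p_2$.
It has the form $v\otimes e_{21}$ with $v\in U(B)$ and $y\theta(v)=v$.
\end{proof}

The next two lemmas give approximate versions of (1) and (2).

\begin{lemma}\label{average}
Let $(C,A,\theta)$ be a wandering triple, $a,b\in U(A^\omega)$ and $l\in\N$.
Put $d_0=1$ and $d_{k+1}=a\theta(d_k)b^*$.
There is an isometry $z\in A^\omega$ with
\[
\|a\theta(z)b^*-z\|=\sqrt{2/l},\qquad
\|[z,c]\|\leq\max_{0\leq k<l}\|[d_k,c]\|\quad(c\in C).
\]
\end{lemma}

\begin{proof}
Let $S\subset C^\omega$ be a separable $\theta$-invariant $C^*$-subalgebra containing
$C$, $a$ and $b$, and take $s$ as in (W1).
Every $\theta^k(s)$ commutes with $S$.
So for a finite sum $f=\sum_kf_k\theta^k(s)$ with $f_k\in S$ we have
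$f^*f=\sum_kf_k^*f_k$.
Apply this to $z=l^{-1/2}\sum_{k=0}^{l-1}d_k\theta^k(s)$ and to
\[
a\theta(z)b^*-z=l^{-1/2}\bigl(d_l\theta^l(s)-s\bigr),\qquad
[z,c]=l^{-1/2}\sum_{k=0}^{l-1}[d_k,c]\theta^k(s).\qedhere
\]
\end{proof}

\begin{lemma}\label{swindle}
Let $(C,A,\theta)$ be a wandering triple, let $y:[0,1]\to U(A)$ be continuous with
$y(0)=1$, and let $\ep>0$.
There are isometries $T_0,T_1\in A^\omega\cap C'$ with $T_0^*T_1=0$ and
$\|\theta(T_i)-T_i\|<\ep$, and a unitary $Y\in A^\omega$, such that
\begin{gather*}
\|Y-1-T_0(y(1)-1)T_0^*-T_1(Y-1)T_1^*\|<\ep,\\
\|[Y,c]\|\leq\max_{0\leq r\leq1}\|[y(r),c]\|\quad(c\in C).
\end{gather*}
\end{lemma}

\begin{proof}
Take $s$ as in (W1) for $S=C$, take $l$ with $2/l<\ep^2$, and put
$T_i=l^{-1/2}\sum_{k=0}^{l-1}\theta^{il+k}(s)$ for $i=0,1$.
These have the stated properties.
The isometries $S_j=T_1^jT_0$, $j\geq0$, have orthogonal ranges and commute with $C$.
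Choose $1=r_0>r_1>\dots>r_m=0$ with $\|y(r_j)-y(r_{j+1})\|<\ep$, and define unitaries
\[
Y=1+\sum_{j=0}^{m-1}S_j(y(r_j)-1)S_j^*,\qquad
Y'=1+\sum_{j=0}^{m-1}S_j(y(r_{j+1})-1)S_j^*.
\]
These are orthogonal sums, so $\|Y-Y'\|<\ep$ and the commutator estimate holds.
Finally, $T_1S_j=S_{j+1}$ and $y(r_m)=1$ give
$Y-1=T_0(y(1)-1)T_0^*+T_1(Y'-1)T_1^*$.
\end{proof}

\begin{theorem}\label{stable}
For every $\ep>0$ and $m\in\N$ there is $\delta>0$ with the following property.
Let $(C,A,\theta)$ be a wandering triple, $J\subset A$ a $\theta$-invariant closed ideal,
and $F\subset C$ a set of at most $m$ contractions.
Let $y:[0,1]\to U(A)\cap(1+J)$ be continuous, with $y(0)=1$ and
\[
\|[y(r),\theta^k(c)]\|<\delta\qquad(0\leq r\leq1,\ c\in F,\ |k|\leq1/\delta).
\]
Then there is a unitary $v\in1+J$ with
\[
\|y(1)-v\theta(v)^*\|<\ep,\qquad\|[v,c]\|<\ep\quad(c\in F).
\]
\end{theorem}

\begin{proof}
It suffices to treat $J=A$.
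Indeed, let $A_J=\{(a,b)\in A\oplus A\mid a-b\in J\}$.
The triple $(C\oplus C,A_J,\theta\oplus\theta)$ is wandering, by means of the elements $(s,s)$.
Apply the special case, with $\ep/2$, to the path $(y(r),1)$ and the set
$\{(c,c)\mid c\in F\}$.
If $(v_1,v_2)$ is the resulting unitary, then $v=v_1v_2^*$ is as required.

Suppose that the case $J=A$ fails for some $\ep$ and $m$.
For $\delta=1/n$, choose a counterexample $(C_n,A_n,\theta_n)$,
$\{c_{n,1},\dots,c_{n,m}\}$, $y_n$.
We work in $\prod_nC_n^\omega/\bigoplus_nC_n^\omega$, with the automorphism
$\theta=(\theta_n)_n$.
Let $S$ be the countable set consisting of the elements $(\theta_n^k(c_{n,j}))_n$,
for $k\in\Z$ and $1\leq j\leq m$, and their adjoints. Put
\[
B=\Bigl(\prod_nA_n^\omega\Big/\bigoplus_nA_n^\omega\Bigr)\cap S'.
\]
This is a $\theta$-invariant $C^*$-algebra containing $y=(y_n(1))_n$.
Lemma \ref{swindle}, applied to $y_n$ with tolerance $1/n$, yields $T_0,T_1,Y\in B$
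satisfying condition (2) of Lemma \ref{algebra}.

To check condition (1), let $a=(a_n)_n$ and $b=(b_n)_n$ be unitaries of $B$, with
$a_n,b_n$ unitary.
Let $d_{n,k}$ be the unitaries that Lemma \ref{average} associates with $a_n,b_n$.
For each fixed $k$, the sequence $(d_{n,k})_n$ defines an element of $B$.
Hence, if $l_n\to\infty$ slowly enough,
\[
\lim_{n\to\infty}\max_{k<l_n}\|[d_{n,k},c_n]\|=0\qquad\text{for every }(c_n)_n\in S.
\]
Lemma \ref{average} with $l=l_n$ now gives an isometry $z\in B$ with $a\theta(z)b^*=z$.

By Lemma \ref{algebra}, $y=v\theta(v)^*$ with $v\in U(B)$.
Represent $v$ by unitaries $v_n\in A_n^\omega$.
For large $n$, the unitary $v_n$ satisfies the strict inequalities in the conclusion
for the $n$-th counterexample.
So does some term of a sequence of unitaries in $A_n$ representing $v_n$.
This is a contradiction.
\end{proof}

\section{Cocycle conjugacy}

In this section we prove Theorem A, first for one automorphism of a triple and then
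by induction on the Hirsch length.

\subsection{A single automorphism}

Throughout this subsection, $(C,A,\theta)$ and $(C,A,\theta')$ are wandering triples and
$x:[0,\infty)\to U(A)$ is a continuous map with
\[
\lim_{t\to\infty}\Ad x(t)\circ\theta=\theta'\quad\text{on }C.
\]
Put $\theta_r=\Ad x(r)\circ\theta$ for $r<\infty$ and $\theta_\infty=\theta'$.
Let $\tilde C=C([0,\infty],C)$ and $\tilde A=C([0,\infty],A)$, and define
$\sigma_0,\sigma_1\in\Aut(\tilde C)$ by
\[
\sigma_0(f)(r)=\theta(f(r)),\qquad\sigma_1(f)(r)=\theta_r(f(r)).
\]

\begin{lemma}\label{family}
The triples $(\tilde C,\tilde A,\sigma_0)$ and $(\tilde C,\tilde A,\sigma_1)$ are wandering.
\end{lemma}

\begin{proof}
For $\sigma_0$ this is (W3).
For $\sigma_1$, let $F\subset\tilde C$ be compact, $n\in\N$ and $\ep>0$.
The set $K$ of all values of elements of $F$ is compact.
Choose $s_1\in A$ which is $(K,n,\ep)$-wandering for $\theta'$, and put
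$b_k(r)=s_1^*\theta_r^k(s_1)$ for $1\leq k\leq n$.
By continuity there is $R<\infty$ with $\|b_k(r)\|<\ep$ for $r\geq R$.
Let $K'$ be the compact set formed by $K$ and all the $b_k(r)^*$.

For $r\leq R$ and $1\leq k\leq n$, the automorphism $\theta_r^k$ differs from $\theta^k$
by an inner automorphism, implemented by a unitary that ranges over a compact set.
Since $(C,A,\theta)$ is wandering, we can therefore find one $s_2\in A$ which is
$(K',n,\ep)$-wandering for all $\theta_r$ with $r\leq R$.
Put $s=s_1s_2$. Then
\[
s^*\theta_r^k(s)=s_2^*b_k(r)\theta_r^k(s_2).
\]
For $r\geq R$ this has norm less than $\ep$.
For $r\leq R$ it is within $\ep$ of $b_k(r)s_2^*\theta_r^k(s_2)$, which has norm less
than $\ep$.
So the constant function $s$ is $(F,n,2\ep)$-wandering for $\sigma_1$.
\end{proof}

\begin{theorem}\label{EK}
There is a continuous map $w:[0,\infty)\to U(A)$ such that, as $t\to\infty$,
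$\Ad w(t)$ converges to an automorphism of $C$ and $w(t)x(t)\theta(w(t))^*$ converges in norm.
\end{theorem}

\begin{proof}
\emph{Step 1: alternating perturbations.}
Define a norm continuous path $(X^0_t)_{t\geq0}$ in $U(\tilde A)$ by
$X^0_t(r)=x(\min\{r,t\})$.
We shall choose numbers $t_1<t_2<\cdots$ with $t_n\geq n$.
Once $t_{n+1}$ is chosen, we put
\[
a_n=X^n_{t_{n+1}},\qquad\sigma_{n+2}=\Ad a_n\circ\sigma_n,\qquad
X^{n+1}_t=a_n(X^n_t)^*.
\]
Whatever the choices, the following hold by induction.
\begin{itemize}
\item[(a)] $\Ad X^n_t\circ\sigma_n\to\sigma_{n+1}$ on $\tilde C$ as $t\to\infty$.
\item[(b)] $X^n_t(r)$ does not depend on $t$ as long as $t\geq r$.
\item[(c)] $(\tilde C,\tilde A,\sigma_n)$ is wandering.
\end{itemize}
For $n=0$, (a) holds because elements of $\tilde C$ have compact range.
Property (c) follows from Lemma \ref{family} and (W2).
For $n\geq1$ we have $X^n_{t_n}=1$.
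Hence, by (b), $X^n_t\in1+J_n$ for $t\geq t_n$, where $J_n\subset\tilde A$ is the
$\sigma_n$-invariant ideal of functions vanishing on $[0,t_n]$.

Let $F_1\subset F_2\subset\cdots$ be finite sets with dense union in the unit ball of $C$,
viewed as constant functions.
Along with the $t_n$ we construct unitaries $v_n\in1+J_n$, $n\geq1$, such that
\begin{equation}\label{vn}
\|a_n-v_n\sigma_n(v_n)^*\|<2^{-n},\qquad
\|[v_n,f]\|<2^{-n}\quad(f\in F_n'),
\end{equation}
where
\[
V_{-1}=V_0=1,\qquad V_n=v_nV_{n-2},\qquad F_n'=F_n\cup V_{n-2}F_nV_{n-2}^*.
\]
Suppose that $t_k$ has been chosen for $k<n$, and $v_k$ for $k<n-1$.
Then $X^{n-1}$, $\sigma_n$ and $F_n'$ are already determined.
By (a), $\Ad X^{n-1}_t$ converges in $\Aut(\tilde C)$, so
\[
\Ad\bigl(X^{n-1}_T(X^{n-1}_t)^*\bigr)\to\id\qquad(T,t\to\infty).
\]
Choose $t_n$ so large that the unitaries $X^n_t=X^{n-1}_{t_n}(X^{n-1}_t)^*$, $t\geq t_n$,
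satisfy the commutator hypothesis of Theorem \ref{stable} for $\sigma_n$, $F_n'$ and
$\ep=2^{-n}$.
However $t_{n+1}$ is chosen afterwards, that theorem applies to the path
$(X^n_t)_{t_n\leq t\leq t_{n+1}}$ from $1$ to $a_n$, and gives $v_n$.

\emph{Step 2: convergence in $\tilde C$.}
Put $W_{-2}=W_{-1}=1$ and $W_n=a_nW_{n-2}$, and let $i\in\{0,1\}$ be the parity of $n$.
Then $\sigma_n=\Ad W_{n-2}\circ\sigma_i$.
The unitaries $q_n=V_n^*W_n\sigma_i(V_n)$ thus satisfy
\[
q_n=V_{n-2}^*\bigl(v_n^*a_n\sigma_n(v_n)\bigr)V_{n-2}\,q_{n-2}\qquad(n\geq1).
\]
By \eqref{vn}, $\|q_n-q_{n-2}\|<2^{-n}$.
So $q_{2j}\to q$ and $q_{2j+1}\to q'$ for some $q,q'\in U(\tilde A)$.
For $c\in F_n$, \eqref{vn} also gives
\[
\|V_ncV_n^*-V_{n-2}cV_{n-2}^*\|<2^{-n},\qquad
\|V_n^*cV_n-V_{n-2}^*cV_{n-2}\|<2^{-n}.
\]
Hence, for every $c\in C$, both $V_ncV_n^*$ and $V_n^*cV_n$ converge in $\tilde C$
along each parity.

\emph{Step 3: evaluation at finite $r$.}
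For $n\geq1$ we have $a_n=v_n=1$ on $[0,t_n]$.
So on every bounded interval the sequences $V_{2j}$, $V_{2j+1}$, $W_{2j}$, $W_{2j+1}$ are
eventually constant.
Call their limits $V,V',W,W'$; these are continuous maps $[0,\infty)\to U(A)$.
By Step 2, $V(r)cV(r)^*$ and $V(r)^*cV(r)$ extend continuously to $r=\infty$ for all $c\in C$.
Thus $\Ad V(r)$ converges in $\Aut(C)$ as $r\to\infty$, and so does $\Ad V'(r)$.
Put $w=V^*V'$, and let $\gamma=\lim_{r\to\infty}\Ad w(r)\in\Aut(C)$.

The recursion for $X^n$ gives $X^{2j}_t=W_{2j-1}X^0_tW_{2j-2}^*$.
Taking $t=t_{2j}$ with $j$ large, we obtain $W=W'x$ on $[0,\infty)$.
Consequently, on $[0,\infty)$,
\[
q=V^*W\theta(V),\qquad q'=V'^*W'x\,\theta(V')x^*=V'^*W\theta(V')x^*.
\]
Eliminating $W$ gives $q=wq'x\,\theta(w)^*$. Therefore, as $r\to\infty$,
\[
w(r)x(r)\theta(w(r))^*=w(r)q'(r)^*w(r)^*q(r)\longrightarrow\gamma(q'(\infty))^*q(\infty).
\qedhere
\]
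\end{proof}

\subsection{Poly-$\Z$ groups}

By Lemma \ref{exist} (2), the next theorem contains Theorem A.

\begin{theorem}\label{main}
Let $(\alpha,u)$ and $(\beta,v)$ be cocycle actions of a poly-$\Z$ group $G$ on a unital
separable $C^*$-algebra $A$, each with a wandering isometry.
If continuous maps $x_g:[0,\infty)\to U(A)$ satisfy \eqref{hyp}, then there are
$w$, $\gamma$ and $(c_g)_g$ satisfying \eqref{conv} and \eqref{cc}.
\end{theorem}

\begin{proof}
In the crossed product by $(\alpha,u)$, put $\Lambda_g(t)=x_g(t)\lambda_g$.
Then \eqref{hyp} reads
\begin{equation}\label{Lambda}
\Ad\Lambda_g(t)|A\to\beta_g,\qquad
\Lambda_g(t)\Lambda_h(t)\Lambda_{gh}(t)^*\to v(g,h).
\end{equation}
In particular $\Lambda_1(t)\to1$, and the elements $g$ for which $\Lambda_g(t)$ converges
in norm form a subgroup of $G$.

Call a continuous path $w$ in $U(A)$ \emph{admissible} if $\Ad w(t)$ converges to some
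$\gamma\in\Aut(A)$. Products of admissible paths are admissible.
For admissible $w$, the family
\[
w(t)\Lambda_g(t)w(t)^*=w(t)x_g(t)\alpha_g(w(t))^*\lambda_g
\]
satisfies \eqref{Lambda} for the cocycle action
$(\gamma\circ\beta\circ\gamma^{-1},\gamma(v))$, which again has a wandering isometry.
It is enough to find an admissible $w$ making this family converge for every $g$.
That is \eqref{conv}, and \eqref{cc} follows by passing to the limit in \eqref{Lambda}.

We use induction on the Hirsch length; for the trivial group, take $w=1$.
Let $N\subset G$ be a normal poly-$\Z$ subgroup with $G/N\cong\Z$, and let $\xi\in G$
map to a generator.
By the induction hypothesis we may conjugate by an admissible path and assume that
\[
\ell_g=\lim_{t\to\infty}\Lambda_g(t)\in U(A)\lambda_g
\]
exists for all $g\in N$.
Let $C$ be the $C^*$-algebra generated by $A$ and the $\lambda_g$ with $g\in N$,
or equivalently by $A$ and the $\ell_g$.
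Let $\theta=\Ad\lambda_\xi|C\in\Aut(C)$.

By \eqref{Lambda}, the automorphisms $\Ad\Lambda_\xi(t)=\Ad x_\xi(t)\circ\theta$ of $C$
converge on $A$ to $\beta_\xi$, and
\[
\Lambda_\xi(t)\ell_g\Lambda_\xi(t)^*\to
v(\xi,g)v(\xi g\xi^{-1},\xi)^*\ell_{\xi g\xi^{-1}}\qquad(g\in N).
\]
So they converge on $C$ to an isometric endomorphism $\theta'$.
Its range contains $A$ and every $\ell_g$, so $\theta'\in\Aut(C)$.
Lemma \ref{folner}, applied to $(\alpha,u)$ and the $\lambda_g$, shows that $(C,A,\theta)$
is wandering.
Applied to $(\beta,v)$ and the $\ell_g$, it shows that $(C,A,\theta')$ is wandering.

Let $w$ be the path that Theorem \ref{EK} provides for $x=x_\xi$.
The automorphism $\lim_t\Ad w(t)$ of $C$ and its inverse $\lim_t\Ad w(t)^*$ both map $A$
into $A$, so $w$ is admissible.
Now $w(t)\Lambda_g(t)w(t)^*$ converges for $g=\xi$ by Theorem \ref{EK}.
It converges for $g\in N$ because $\Lambda_g(t)\to\ell_g\in C$.
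As $N$ and $\xi$ generate $G$, it converges for all $g$.
\end{proof}

\begin{remark}
For arbitrary cocycle actions on $A$, the tensor products with $\mu^G$ have a wandering
isometry of the form $1\otimes s$.
So Theorem \ref{main} also contains \cite[Theorem 6.5]{IM1}, which asserts \eqref{conv}
after tensoring with $\mu^G$.
\end{remark}

\section{Poly-$\Z$ groups of Hirsch length two}

In this section we derive an exact form of Theorem \ref{stable} and use it to prove Theorem B.

\subsection{Stability in the path algebra}

A continuous map $X\to X'$ of compact spaces induces a homomorphism
$C(X',C)^\flat\to C(X,C)^\flat$.
We may therefore write elements of $C(X,C)^\flat$ as functions on $X$, evaluate them,
and substitute continuous maps into them.
The resulting maps $X\to C^\flat$ need not be norm continuous.
We regard $C^\flat$ as the constant functions.

\begin{lemma}\label{exact}
Let $(C,A,\theta)$ be a wandering triple, $x\in U(A^\flat)$ and $\Theta=\Ad x\circ\theta$.
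Let $S\subset C^\flat$ be a separable $\Theta$-invariant $C^*$-subalgebra.
If $y$ is a unitary in $C([0,1],A)^\flat\cap S'$ with $y(0)=1$, then $y=v\Theta(v)^*$
for a unitary $v$ in the same algebra with $v(0)=1$.
\end{lemma}

\begin{proof}
Choose unitary representatives $x(t)$ and $y(r,t)$ with $y(0,t)=1$, and put
$\theta_t=\Ad x(t)\circ\theta$.
Let contractions $c_j(t)$, $j\in\N$, represent a dense sequence in the unit ball of $S$.
For fixed $j$ and $k$, we have $[y(r,t),\theta_t^k(c_j(t))]\to0$ as $t\to\infty$,
uniformly in $r$.

Let $Q_n=[0,1]\times[n,n+1]$.
By (W2) and (W3), the automorphisms $\theta_t$ make $C(Q_n,C)\supset C(Q_n,A)$ a
wandering triple.
Apply Theorem \ref{stable} to the path $\rho\mapsto y(\rho r,t)$, the ideal of functions
vanishing at $r=0$, and the functions $c_1,\dots,c_m$.
Since $\delta$ does not depend on the triple, we may let $m\to\infty$ and $\ep\to0$ slowly
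with $n$.
We obtain continuous maps $v_n:Q_n\to U(A)$ with $v_n(0,t)=1$ such that
\[
\sup_{Q_n}\|y-v_n\theta_t(v_n)^*\|\to0,\qquad
\sup_{Q_n}\|[v_n,c_j]\|\to0\quad(j\in\N).
\]

It remains to join the pieces.
Put $d_n(r)=v_n(r,n)^*v_{n-1}(r,n)$ for $n\geq1$.
Then $d_n(0)=1$, and both $\theta_n(d_n(r))-d_n(r)$ and $[d_n(r),c_j(n)]$ tend to $0$
uniformly in $r$.
Choose a continuous $h_n:[n,n+1]\to[0,1]$ with $h_n(n)=1$ and $h_n(n+1)=0$, supported so
close to $n$ that $x,c_1,\dots,c_n$ vary by less than $1/n$ on its support.
The formula
\[
v(r,t)=v_n(r,t)\,d_n(rh_n(t))\qquad(n\leq t\leq n+1)
\]
defines a continuous map on $[0,1]\times[1,\infty)$, and its class is the required $v$.
\end{proof}

\subsection{Uniqueness}

From now on, $A$ is a unital Kirchberg algebra, $G$ is a poly-$\Z$ group, $(\alpha,u)$ is
an outer cocycle action and $\beta$ is an outer action of $G$ on $A$.
Both have wandering isometries, by Lemma \ref{exist} (1).
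We use two known facts, which also underlie the definition of the obstruction classes.
Two automorphisms of $A$ have the same $KK$-class if and only if they differ by an
asymptotically inner automorphism \cite[Theorem 4.1.1]{Ph}.
There are natural isomorphisms
\[
\pi_0(U(A_\flat))\cong K_1(A_\flat)\cong KK^1(A,A),\qquad
\pi_1(U(A_\flat))\cong K_0(A_\flat)\cong KK(A,A);
\]
see \cite[Lemma 2.1 and Corollary 2.8]{IMW}.

$KK$-trivial cocycle conjugacy clearly forces $KK(\alpha_g)=KK(\beta_g)$ for all $g$,
and we assume this equality in what follows.
Choose $x_g\in U(A^\flat)$, with $x_1=1$, such that $\Ad x_g\circ\alpha_g=\beta_g$ on $A$.
Put
\[
\Lambda_g=x_g\lambda_g\in(A\rtimes G)^\flat,\qquad
\tau(g,h)=\Lambda_g\Lambda_h\Lambda_{gh}^*\in U(A_\flat).
\]
The $\Lambda_g$ normalize $A_\flat$, and $\Gamma=\bigcup_gU(A_\flat)\Lambda_g$ is an
extension of $G$ by $U(A_\flat)$.
The possible choices of $(x_g)_g$ correspond to the sections of $\Gamma\to G$ that send $1$ to $1$.

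The class $\ob^2((\alpha,u),\beta)\in H^2(G,K_1(A_\flat))$ of \cite[Section 7]{IM1} is
represented by $(g,h)\mapsto K_1(\tau(g,h))$.
It vanishes exactly when $(x_g)_g$ can be chosen with all $\tau(g,h)\in U(A_\flat)_0$.

\begin{lemma}\label{split}
$(\alpha,u)$ and $\beta$ are $KK$-trivially cocycle conjugate if and only if
$\Gamma\to G$ splits, that is, if and only if $(x_g)_g$ can be chosen with $\tau=1$.
\end{lemma}

\begin{proof}
If $\tau=1$, then representatives of the $x_g$ satisfy \eqref{hyp} with $v=1$,
and Theorem \ref{main} applies.
Conversely, let \eqref{cc} hold with $v=1$ and $KK(\gamma)=KK(\id)$.
Choose $w\in U(A^\flat)$ with $\Ad w|A=\gamma$.
Then $g\mapsto w^*c_g\lambda_gw$ is a splitting.
\end{proof}

Let $P$ be the group of unitaries $y\in C([0,1],A)^\flat\cap A'$ with $y(0)=1$.
Every norm continuous path in $U(A_\flat)$ starting at $1$ defines an element of $P$.
Let $L\in\Gamma$ lie over $g\neq1$.
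The triple $(A,A,\alpha_g)$ is wandering, since $g$ has infinite order.
So Lemma \ref{exact} with $S=A$ gives:
\begin{equation}\label{conj}
\text{every $y\in P$ has the form $y=vLv^*L^*$ with $v\in P$.}
\end{equation}

\begin{theorem}\label{two}
If $G$ has Hirsch length two, then $(\alpha,u)$ and $\beta$ are $KK$-trivially cocycle
conjugate if and only if $\ob^2((\alpha,u),\beta)=0$.
\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{split}.
Conversely, assume that all $\tau(g,h)$ lie in $U(A_\flat)_0$.
Write $G=\langle\zeta,\eta\mid\eta\zeta\eta^{-1}=\zeta^\nu\rangle$ with $\nu=\pm1$.
Then $\Lambda_\eta\Lambda_\zeta\Lambda_\eta^*\in U(A_\flat)_0\Lambda_\zeta^\nu$.
By \eqref{conj} with $L=\Lambda_\zeta^\nu$, evaluated at $r=1$, this element equals
$b\Lambda_\zeta^\nu b^*$ for some $b\in U(A_\flat)$.
So $\zeta\mapsto\Lambda_\zeta$, $\eta\mapsto b^*\Lambda_\eta$ is a splitting.
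\end{proof}

\section{Poly-$\Z$ groups of Hirsch length three}

We keep the setting of Section 5.2 and prove Theorem C.
Assume that $\ob^2((\alpha,u),\beta)=0$, and choose $(x_g)_g$ with all
$\tau(g,h)\in U(A_\flat)_0$.
Write $\sigma_g=\Ad\Lambda_g$.
Choose paths $\tilde\tau(g,h)$ in $U(A_\flat)$ from $1$ to $\tau(g,h)$, constant if $g=1$
or $h=1$. The loops
\begin{equation}\label{loop}
\sigma_g(\tilde\tau(h,k))\,\tilde\tau(g,hk)\,\tilde\tau(gh,k)^*\,\tilde\tau(g,h)^*
\end{equation}
define a class $\kappa^3\in H^3(G,K_0(A_\flat))$.
In \cite[Section 8]{IM1}, $\ob^3((\alpha,u),\beta)$ is defined as $\kappa^3$ modulo its
dependence on $(x_g)_g$.
Its vanishing means that $(x_g)_g$ can be chosen with $\kappa^3=0$.
Multiplying the paths $\tilde\tau(g,h)$ by loops changes \eqref{loop} by the corresponding
coboundary.
So in that case we may arrange that all the loops \eqref{loop} are null-homotopic.

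We replace $U(A_\flat)$ by an analogue of its universal cover.
Let $P_0$ be the set of $y\in P$ for which there is a unitary
$Y\in C([0,1]^2,A)^\flat\cap A'$ with
\begin{equation}\label{null}
Y(\cdot,1)=y,\qquad Y(\cdot,0)=1,\qquad Y(0,\cdot)=Y(1,\cdot)=1.
\end{equation}
This is a normal subgroup of $P$, invariant under conjugation by $\Gamma$, and it contains
the null-homotopic loops in $U(A_\flat)$.
Put $\cU=P/P_0$.
For $y,z\in P$ we have
\begin{equation}\label{peiffer}
yzy^*=y(1)\,z\,y(1)^*\quad\text{in }\cU,
\end{equation}
as the homotopy $(r,\rho)\mapsto\Ad y(r+\rho(1-r))\,(z(r))$ shows.

\begin{theorem}\label{three}
If $G$ has Hirsch length three, then $(\alpha,u)$ and $\beta$ are $KK$-trivially cocycle
conjugate if and only if $\ob^2((\alpha,u),\beta)=0$ and $\ob^3((\alpha,u),\beta)=0$.
\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{split}.
For the converse, assume that the loops \eqref{loop} are null-homotopic.
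Then $\tilde\tau$ satisfies the $2$-cocycle identity in $\cU$.
By \eqref{peiffer}, $\sigma_g\circ\sigma_h=\Ad\tilde\tau(g,h)\circ\sigma_{gh}$ on $\cU$.
Hence the product
\[
(y,g)(z,h)=(y\,\sigma_g(z)\,\tilde\tau(g,h),\,gh)
\]
makes $\tilde\Gamma=\cU\times G$ an extension of $G$ by $\cU$, and
$\pi(y,g)=y(1)\Lambda_g$ is a homomorphism $\tilde\Gamma\to\Gamma$.
By \eqref{peiffer} again, an element of $\tilde\Gamma$ acts on $\cU$ by conjugation in the
same way as its image under $\pi$.
So \eqref{conj} implies:
\begin{itemize}
\item[$(*)$] Two elements of $\tilde\Gamma$ over the same $g\neq1$ are conjugate by an
element of $\cU$.
\end{itemize}

Write $G=N\rtimes\langle\xi\rangle$, with
$N=\langle\zeta,\eta\mid\eta\zeta\eta^{-1}=\zeta^\nu\rangle$ and $\nu=\pm1$.
Choose lifts $\tilde\zeta,\tilde\eta,\tilde\xi\in\tilde\Gamma$.
By $(*)$ we can modify $\tilde\eta$ so that
$\tilde\eta\tilde\zeta\tilde\eta^{-1}=\tilde\zeta^\nu$.
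This gives a splitting $\phi:N\to\tilde\Gamma$ over $N$.
A second splitting is $\phi'(g)=\tilde\xi\phi(\xi^{-1}g\xi)\tilde\xi^{-1}$.
By $(*)$ we can modify $\tilde\xi$ so that $\phi'(\zeta)=\tilde\zeta$.
Write $\phi'(\eta)=[y]\tilde\eta$ with $y\in P$.
Both $\tilde\eta$ and $[y]\tilde\eta$ conjugate $\tilde\zeta$ to $\tilde\zeta^\nu$,
so $[y]$ commutes with $\tilde\zeta$.
Put $L=\pi(\tilde\zeta)$, $M=\pi(\tilde\eta)$ and $\Theta=\Ad L$.
Then $y\Theta(y)^*\in P_0$.

We claim that some $\Theta$-fixed $p\in P$ has $p(1)=y(1)$.
Let $Y$ be as in \eqref{null} for $y\Theta(y)^*$.
Apply Lemma \ref{exact} to the triple $(C([0,1],A),C([0,1],A),\id\otimes\alpha_\zeta)$ and
$S=A$, treating the first variable of $Y$ as a parameter.
We obtain a unitary $V\in C([0,1]^2,A)^\flat\cap A'$ with $V(\cdot,0)=1$ and
$Y=V\Theta(V)^*$.
By \eqref{null}, the three elements $V(0,\cdot)$, $V(1,\cdot)$ and $V(\cdot,1)^*y$ are
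$\Theta$-fixed. Hence so is
\[
p(r)=V(1,r)\,V(r,1)^*y(r)\,V(0,1-r).
\]
As $p(0)=1$ and $p(1)=y(1)$, the claim follows.

Let $C=C^*(A,\lambda_\zeta)$.
By Lemma \ref{folner}, the triple $(C,A,\Ad\lambda_\eta)$ is wandering.
The algebra $S=C^*(A,L)\subset C^\flat$ is invariant under $\Ad M$, and $p$ commutes with it.
Lemma \ref{exact}, evaluated at $r=1$, gives $b\in U(A_\flat)$ commuting with $L$ such that
$y(1)M=bMb^*$.
Thus $\pi\circ\phi'=\Ad b\circ\pi\circ\phi$ on the generators $\zeta,\eta$, and so on $N$.
In other words, $K=b^*\pi(\tilde\xi)$ satisfies
\[
K\,\pi(\phi(\xi^{-1}g\xi))\,K^*=\pi(\phi(g))\qquad(g\in N).
\]
Therefore $\pi\circ\phi$ extends to a splitting $G\to\Gamma$ with $\xi\mapsto K$,
and Lemma \ref{split} finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BRR} E. Blanchard, R. Rohde and M. R{\o}rdam,
\emph{Properly infinite $C(X)$-algebras and $K_1$-injectivity},
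J. Noncommut. Geom. \textbf{2} (2008), 263--282.

\bibitem{Co73} A. Connes,
\emph{Une classification des facteurs de type III},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 133--252.

\bibitem{Co75} A. Connes,
\emph{Outer conjugacy classes of automorphisms of factors},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{8} (1975), 383--419.

\bibitem{Cu} J. Cuntz,
\emph{$K$-theory for certain $C^*$-algebras},
Ann. of Math. (2) \textbf{113} (1981), 181--197.

\bibitem{EK} D. E. Evans and A. Kishimoto,
\emph{Trace scaling automorphisms of certain stable AF algebras},
Hokkaido Math. J. \textbf{26} (1997), 211--224.

\bibitem{Ga} J. Gabe,
\emph{Classification of $\Oi$-stable $C^*$-algebras},
Mem. Amer. Math. Soc. \textbf{293} (2024); arXiv:1910.06504.

\bibitem{GS} J. Gabe and G. Szab\'o,
\emph{The dynamical Kirchberg--Phillips theorem},
Acta Math. \textbf{232} (2024), 1--77; arXiv:2205.04933.

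\bibitem{Gar} E. Gardella,
\emph{A classification theorem for amenable, strongly outer actions},
preprint, arXiv:2612.11494.

\bibitem{GI} P. Goldstein and M. Izumi,
\emph{Quasi-free actions of finite groups on the Cuntz algebra $\Oi$},
Tohoku Math. J. (2) \textbf{63} (2011), 729--749.

\bibitem{HR} U. Haagerup and M. R{\o}rdam,
\emph{Perturbations of the rotation $C^*$-algebras and of the Heisenberg commutation relation},
Duke Math. J. \textbf{77} (1995), 627--656.

\bibitem{IM10} M. Izumi and H. Matui,
\emph{$\Z^2$-actions on Kirchberg algebras},
Adv. Math. \textbf{224} (2010), 355--400; arXiv:0902.0194.

\bibitem{IMW} M. Izumi and H. Matui,
\emph{A weak homotopy equivalence type result related to Kirchberg algebras},
J. Noncommut. Geom. \textbf{14} (2020); arXiv:1810.05849.

\bibitem{IM1} M. Izumi and H. Matui,
\emph{Poly-$\Z$ group actions on Kirchberg algebras I},
Int. Math. Res. Not. IMRN (2021); arXiv:1810.05850.

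\bibitem{IM2} M. Izumi and H. Matui,
\emph{Poly-$\Z$ group actions on Kirchberg algebras II},
Invent. Math. \textbf{224} (2021), 699--766; arXiv:1906.03818.

\bibitem{KP} E. Kirchberg and N. C. Phillips,
\emph{Embedding of exact $C^*$-algebras in the Cuntz algebra $\mathcal{O}_2$},
J. Reine Angew. Math. \textbf{525} (2000), 17--53.

\bibitem{Me} R. Meyer,
\emph{On the classification of group actions on $C^*$-algebras up to equivariant $KK$-equivalence},
Ann. K-Theory \textbf{6} (2021), 157--238; arXiv:1906.11163.

\bibitem{Na} H. Nakamura,
\emph{Aperiodic automorphisms of nuclear purely infinite simple $C^*$-algebras},
Ergodic Theory Dynam. Systems \textbf{20} (2000), 1749--1765.

\bibitem{Ph} N. C. Phillips,
\emph{A classification theorem for nuclear purely infinite simple $C^*$-algebras},
Doc. Math. \textbf{5} (2000), 49--114.

\bibitem{Sz} G. Szab\'o,
\emph{On a categorical framework for classifying $C^*$-dynamics up to cocycle conjugacy},
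J. Funct. Anal. \textbf{280} (2021); arXiv:1907.02388.

\bibitem{Yu} G. Yu,
\emph{Localization algebras and the coarse Baum--Connes conjecture},
$K$-Theory \textbf{11} (1997), 307--318.

\end{thebibliography}

\end{document}
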